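\documentclass[11pt,DIV=12,a4paper]{scrartcl}
\usepackage{amsmath,amsfonts,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\slack}{slack}

\title{The Lin--Kernighan Heuristic for the TSP Has Superpolynomial Smoothed Running-Time in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lin--Kernighan heuristic is the basis of the most successful local search algorithms for the traveling salesperson problem. Its simpler relative, 2-opt, has polynomial smoothed running-time on Euclidean instances. Proving the same for Lin--Kernighan has been an open problem.

We show that no such bound exists. For every $\sigma\le 1/\log n$, there are $n$ points in the unit square with the following property. After a Gaussian perturbation of standard deviation $\sigma$, there is with high probability a tour from which Lin--Kernighan needs $2^{\Omega(\min\{\sqrt n,\,\sigma^{-1/4}\})}$ iterations. This holds for every pivot rule and for every way of ranking candidate edges.

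Without noise, our construction gives a lower bound of $2^{\Omega(n)}$ in the Euclidean plane, again for every pivot rule.
\end{abstract}

\section{Lin--Kernighan and Smoothed Analysis}

In the Euclidean traveling salesperson problem (TSP), we look for a shortest tour through $n$ given points. Large instances are usually attacked by local search. The heuristic of Lin and Kernighan~\cite{LK} has been the method of choice for fifty years, and it finds much better tours than 2-opt~\cite{JM}. In one iteration, it alternately removes and adds edges for as long as the accumulated gain is positive. The number of edges exchanged is not bounded in advance.

Smoothed analysis~\cite{ST} is the standard explanation for the speed of local search. An adversary chooses an instance, the instance is perturbed at random, and one bounds the number of iterations from the worst initial tour. This program has succeeded for 2-opt. Manthey's survey of the area~\cite{Manthey} poses the corresponding result for Lin--Kernighan as an open problem. We settle this problem in the negative.

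\subsection{Related Results}

\paragraph{Upper bounds.}
Englert, R\"oglin, and V\"ocking~\cite{ERV} proved that Euclidean 2-opt can take exponentially many steps, but that its smoothed running-time is polynomial. K\"unnemann, Manthey, and Veenstra~\cite{KMV} analyzed it directly under Gaussian noise, and we use their model. Manthey and van Rhijn~\cite{MvR} improved the bounds. On graphs with independently perturbed edge weights, $k$-opt has polynomial smoothed running-time for every fixed $k$~\cite{GGM}. These proofs take a union bound over polynomially many moves or short sequences of moves. Lin--Kernighan has exponentially many potential moves.

\paragraph{Lower bounds.}
Papadimitriou~\cite{Papa} proved PLS-completeness for a variant of Lin--Kernighan in which an added edge may be removed again within the same iteration. Heimann, Hoang, and Hougardy~\cite{HHH} recently completed the proof that, for every fixed $k\ge2$, $k$-opt can take exponential time under every pivot rule. Both results concern unperturbed, non-Euclidean instances. We know of no earlier superpolynomial bound for Lin--Kernighan on Euclidean instances or on perturbed instances.

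The closest smoothed lower bound is due to Michel and Scott~\cite{MS}. They showed that 3-FLIP for Max-Cut, started from a random cut, has executions of length $2^{\Omega(\sqrt n)}$. Their bound needs an adversarial pivot rule.

\subsection{Our Contribution}

\paragraph{Smoothed running-time.}
We prove that Lin--Kernighan needs $2^{\Omega(\min\{\sqrt n,\,\sigma^{-1/4}\})}$ iterations on suitable perturbed instances in the plane (Theorem~\ref{thm:smoothed}). This is superpolynomial in $n$ already for $\sigma=\log^{-5}n$. For $\sigma\le n^{-2}$, the bound is $2^{\Omega(\sqrt n)}$. Up to the constant in the exponent, that much time suffices to compute an optimal tour~\cite{BBKK}.

As in the upper bounds for 2-opt, the initial tour is the worst one for the perturbed instance. The adversary has no other influence: in every iteration, exactly one shorter tour can be reached, and the search that finds it never has a choice between two edges.

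\paragraph{Worst-case running-time.}
Without noise, we obtain a bound of $2^{\Omega(n)}$ for every pivot rule (Theorem~\ref{thm:worst}). Table~\ref{tab:results} compares both results with what is known for 2-opt.

\begin{table}[t]
\centering
\begin{tabular}{@{}lll@{}}\toprule
& worst case & Gaussian noise\\ \midrule
2-opt~\cite{ERV,KMV,MvR} & $2^{\Omega(n)}$, some pivot rule & $\mathrm{poly}(n,1/\sigma)$, every pivot rule\\
Lin--Kernighan & $2^{\Omega(n)}$, every pivot rule & $2^{\Omega(\min\{\sqrt n,\,\sigma^{-1/4}\})}$, every pivot rule\\ \bottomrule
\end{tabular}
\caption{Number of iterations in the Euclidean plane. The second row is proved here; its smoothed bound assumes $\sigma\le1/\log n$.}
\label{tab:results}
\end{table}

\paragraph{Techniques.}
We build a reversible counter from a planar network of switches (Section~\ref{sec:counter}). We then turn the network into a point set on which Lin--Kernighan can only move the counter one step forward or backward (Section~\ref{sec:points}). The noise is far larger than the improvements that the counter needs. We therefore add many bits that Lin--Kernighan cannot change, and set them in the initial tour so that the noise cancels up to an exponentially small error (Section~\ref{sec:bounds}).

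Several ingredients come from earlier work. Michel and Scott~\cite{MS} had the idea of using Lueker's theorem on random subset sums~\cite{Lueker} to obtain exponentially precise weights from noise. In a cubic graph, a Lin--Kernighan search follows Thomason's lollipop algorithm~\cite{Thomason}. That algorithm can take exponential time~\cite{Krawczyk,Cameron}, but only by reusing edges, which a search may not do. Eppstein~\cite{Eppstein} views it as a reversible computation, and our networks resemble the motion planning gadgets of Demaine et al.~\cite{DGLR}. The disks in Section~\ref{sec:place} play the role of the control zones of J\"unger and Pulleyblank~\cite{JP}.

\section{Lin--Kernighan and Smoothing Model}

\subsection{Lin--Kernighan Heuristic for the TSP}

We write $|uv|$ for the Euclidean distance of $u$ and $v$, and $L(T)$ for the length of a tour $T$. Fix an integer $p\ge4$. All constants in this paper may depend on $p$.

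A \emph{search} from $T$ is a sequence $t_1,\dots,t_{2k}$ of points with $t_3,t_5,\ldots\ne t_1$. It alternately removes the edges $x_i=t_{2i-1}t_{2i}$ and adds the edges $y_i=t_{2i}t_{2i+1}$, which yields the graphs
\[
P_1=T-x_1,\qquad P_{i+1}=P_i+y_i-x_{i+1}.
\]
An edge must be present when it is removed and absent when it is added. We call $t_{2i}$ the \emph{free end} of $P_i$. A search obeys three rules.
\begin{enumerate}[label=(R\arabic*)]
\item \emph{Gain.} We have $G_i=\sum_{j\le i}(|x_j|-|y_j|)>0$ for $1\le i<k$.
\item \emph{Tabu.} We have $y_i\ne x_i$, and an added edge is never removed.
\item \emph{Feasibility.} The graph $P_i$ is a Hamiltonian path for $i=k$ and for all $i\ge p$.
\end{enumerate}
Its \emph{result} is the tour obtained by adding the \emph{closing edge} $t_{2k}t_1$ to $P_k$.

A search is \emph{forced} if the following conditions hold. All $P_i$ are Hamiltonian paths, and no edge is exchanged twice. Moreover, for each $i<k$, the edge $y_i$ is the only absent edge at $t_{2i}$, apart from $x_i$, that satisfies (R1), and it leads to one of the three nearest neighbors of $t_{2i}$. Feasibility determines $x_{i+1}$ from $y_i$. Hence, once $t_1$ and $t_2$ are chosen, a forced search involves no decision about which edge to take.

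A \emph{Lin--Kernighan algorithm} is any local search algorithm with the following two properties.
\begin{enumerate}[label=(A\arabic*)]
\item Each iteration replaces the current tour by a shorter one. The new tour is the result of a search, or it is obtained by exchanging at most $p$ edges.
\item The algorithm does not stop as long as some forced search results in a shorter tour.
\end{enumerate}
The original heuristic~\cite{LK} has these properties for $p=4$. The parameter $p$ accounts for its alternative choice of $x_2$ and for its non-sequential exchanges. The original heuristic also forbids adding a removed edge again; rule (R2) is the weaker version used by Johnson and McGeoch~\cite{JM}. The order of the starting points, the ranking of candidates, look-ahead, and the amount of backtracking are arbitrary. So is the choice between first and best improvement.

\subsection{Smoothing Model}

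An adversary chooses $n$ \emph{origins} in $[0,1]^2$, which need not be distinct. Each origin is moved by an independent Gaussian vector with mean $0$ and covariance matrix $\sigma^2I$. We measure the number of iterations from the worst initial tour of the perturbed instance. This corresponds to the longest path in the state graph~\cite{ERV,KMV}, except that our lower bounds hold for all runs from that tour.

\section{A Counter Made of Switches}
\label{sec:counter}

\subsection{Networks}

A \emph{network} is a plane multigraph whose nodes have degree $3$, $4$, or $5$. We call the nodes \emph{rooms} and the edges \emph{wires}. A \emph{state} is an orientation in which every room has exactly two incoming wires, and these are consecutive around the room.

A \emph{walker} moves along wires in their direction and reverses them behind itself. When it reaches a room, number the wires cyclically so that it arrived on wire $1$ and wire $2$ is the other incoming wire. The walker leaves on wire $3$. Afterwards, wires $2$ and $3$ are incoming. The rule is reversible: a walker that now arrives on wire $3$ leaves on wire $1$.

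The three types of rooms behave as follows.
\begin{itemize}
\item In a \emph{merge} (degree 3), the walker leaves on the only outgoing wire.
\item In a \emph{crossing} (degree 4), the walker goes straight.
\item In a \emph{switch} (degree 5), we name the wires in cyclic order
\[
\text{branch }0,\quad\text{control},\quad\text{trunk},\quad\text{control},\quad\text{branch }1.
\]
In all states that we use, exactly one control wire is incoming. The \emph{setting} of the switch is $b$ if this wire is next to branch $b$. The switch is \emph{free} if the trunk is incoming, and \emph{engaged} otherwise.
\end{itemize}
A free switch with setting $b$ sends a walker from the trunk to branch $b$ and becomes engaged. An engaged switch sends a walker from that branch to the trunk and becomes free. A walker on the incoming control wire of a free switch leaves on the other control wire and changes the setting.

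Wires that continue each other through a crossing, or as the two control wires of a switch, form a \emph{line}.

\subsection{Latches and Levels}

A \emph{latch} consists of two switches, called \emph{back} and \emph{front}, and two merges, numbered $0$ and $1$. For $b\in\{0,1\}$, branch $b$ of each switch is joined by a line to merge $b$. A \emph{middle line} joins the two merges. One switch is free and the other is engaged. The middle line points to merge $b$, where $b$ is the setting of the engaged switch. We call $b$ the \emph{bit} of the latch.

Suppose that a walker enters through the trunk of the free switch, and that this switch has setting $b'$. The walker goes to merge $b'$. If $b'\ne b$, it takes the middle line to merge $b$. Then it leaves through the engaged switch. Thus the two switches exchange their roles, and the bit becomes $b'$.

A \emph{level} consists of four latches $Q_0,\dots,Q_3$ with bits $q_0,\dots,q_3$. Put $q_{-1}=1-q_3$ and $q_4=1-q_0$. The latches are connected in three ways.
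\begin{enumerate}
\item The latches $Q_0$ and $Q_2$ are \emph{red}. Lines at the trunks join the \emph{red entry} to the back of $Q_0$, the front of $Q_0$ to the front of $Q_2$, and the back of $Q_2$ to the \emph{red exit}. The latches $Q_1$ and $Q_3$ are \emph{blue} and are joined in the same way.
\item The middle line of $Q_i$ is the control line of the back switch of $Q_{i+1}$ and of the front switch of $Q_{i-1}$, with indices modulo $4$. It passes through them in such a direction that, for every $i$, the back switch of $Q_i$ has setting $q_{i-1}$ and its front switch has setting $q_{i+1}$.
\item The line from the back switch of $Q_0$ to its merge $0$ is cut open. It is routed through the next level, from the red entry to the red exit. The corresponding line of $Q_1$ is routed through the blue part of the next level.
\end{enumerate}
Initially, all bits are $0$, and both parts are directed from entry to exit. So the back switches of $Q_0,Q_1$ and the front switches of $Q_2,Q_3$ are free.

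We draw a level in a rectangle. The entries and exits are on the left side, and the four cut ends are on the right side in the same order. The red part alone has such a drawing without crossings, since the line that we cut lies on its boundary. The same holds for the blue part. Now apply a homeomorphism of the rectangle, fixing the boundary, to the blue drawing. We choose it so that the switches and middle lines meet as required in item~2; a local rotation by $180^\circ$ gives either direction of passage. After moving the lines into general position, we make all other intersections crossings. Each of them involves one red and one blue line.

The network $N_0$ consists of levels $0,\dots,m-1$, drawn side by side. In the last level, we rejoin the cut ends. In level $0$, we join the red exit to the red entry by the red \emph{start wire}, and we do the same for blue. A \emph{red walk} begins in the interior of the red start wire and ends when it returns to that point. A \emph{blue walk} is defined in the same way.

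Let $S_r$ be the state after $r$ walks that alternate in color, beginning with red. Let $h_j(S)$ be the number of latches of level $j$ whose bit is $1$ in state $S$.

\begin{lemma}
\label{lem:counter}
For $r\ge1$, the two walks from $S_r$ lead to $S_{r-1}$ and $S_{r+1}$. Each of them visits every room at most once. For $0\le r<2^m$, we have $\sum_{j=0}^{m-1}2^jh_j(S_r)=r$.
\end{lemma}

\begin{table}[t]
\centering
\begin{tabular}{@{}lcccccccc@{}}\toprule
visit (mod 8) &0&1&2&3&4&5&6&7\\ \midrule
color &red&blue&red&blue&red&blue&red&blue\\
$q_0q_1q_2q_3$ before &0000&1000&1100&1110&1111&0111&0011&0001\\
next level visited &no&no&no&no&yes&yes&yes&yes\\ \bottomrule
\end{tabular}
\caption{The period of one level, which is a twisted ring counter.}
\label{tab:level}
\end{table}

\begin{proof}
Consider a level that is visited by red and blue walkers in turn, beginning with red. By induction from the last level to the first, we may treat the next level as two ordinary lines, provided that it is visited in the same pattern.

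Number the visits from $0$, and consider a visit whose number is $i$ modulo $4$. We claim that, before it, the bits are as in Table~\ref{tab:level}, and the free switches are the back switches of $Q_i,Q_{i+1}$ and the front switches of $Q_{i+2},Q_{i+3}$. This is true initially. The walker passes $Q_i$ from back to front and $Q_{i+2}$ from front to back. By the table, the back switch of $Q_i$ is set to the complement of the bit of $Q_i$, and the front switch of $Q_{i+2}$ is set to the bit of $Q_{i+2}$. So only the bit of $Q_i$ changes. Its middle line passes through the back switch of $Q_{i+1}$ and the front switch of $Q_{i+3}$, and both are free. Hence the claim also holds before the next visit.

The cut line of $Q_0$ is used if the walker enters at the back and the new bit is $0$, or if it leaves at the back and the old bit is $0$. This happens in visits $4$ and $6$. For $Q_1$, it happens in visits $5$ and $7$. So the next level is indeed visited in the required pattern.

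Each walk is a simple cycle in the plane graph formed by the lines of its color. Therefore, it visits no room twice. By reversibility, repeating the color of the previous walk undoes that walk.

Finally, let $r_j$ be the number of visits to level $j$ so far, and let $r_m$ count the passages through the cut lines of the last level. Table~\ref{tab:level} shows $r_j=h_j+2r_{j+1}$. Thus $r=r_0=\sum_j2^jh_j+2^mr_m$, and $r_m=0$ if $r<2^m$.
\end{proof}

\subsection{Tuners}

To handle the noise, we add \emph{gray} cycles, which no walker ever enters. Each can be oriented in two ways, which we call \emph{off} and \emph{on}.
\begin{itemize}
\item A \emph{linear tuner} on a wire $e$ is a small gray cycle that crosses $e$ twice.
\item A \emph{quadratic tuner} sits on a red wire $e$ and a blue wire $e'$ that run side by side. A piece of $e$ is replaced by a switch whose two branches end in a common merge. The control line of this switch is a gray cycle, which closes after crossing the trunk once. The wire $e'$ is bent so that it crosses branch $1$ twice. The tuner is on if the switch has setting $1$.
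\end{itemize}
Fix the orientations of the gray cycles. In a quadratic tuner, the unselected branch always points to the merge, and the selected branch takes the direction of $e$. In this way, each $S_r$ extends to a state of the larger network, which we also call $S_r$. Every wire either has a fixed direction or follows one wire of $N_0$. Lemma~\ref{lem:counter} remains true.

For each crossing $c$ of $N_0$, choose a red wire $e(c)$ and a blue wire $e'(c)$ at $c$. They are consecutive at $c$, so they can be drawn side by side. For $M\le M'$, the network $N(M,M')$ has $M$ quadratic tuners on each such pair and $M'$ linear tuners on each wire of $N_0$. Its start wires are pieces of the old start wires that lie on the outer face.

We draw all networks with square \emph{tiles}, each of which shows one of finitely many smooth pictures. Since all levels look the same, $N_0$ fits into $O(m)\times O(1)$ tiles. We may assume that each wire, and each chosen pair of wires, passes through a tile of its own in a row in which all wires are vertical. We repeat these rows $O(M')$ times and put the tuners into the copies. This draws $N(M,M')$ with $O(m)\times O(M')$ tiles. Each wire of $N_0$, together with its tuners, meets $O(M')$ of them.

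\section{From Networks to Point Sets}
\label{sec:points}

In this section, $N$ is either $N_0$ or $N(M,M')$. The construction refers to the initial state with all tuners off.

\subsection{A Cubic Plane Graph}

Draw every room as a small polygon with one wire at each corner. We first draw a simple closed curve $\Gamma$, which will become a tour.

Let $e$ and $e'$ be the incoming wires of a room. Choose points $a\in e$ and $a'\in e'$ close to the room, and points $z\in e$ and $z'\in e'$ slightly farther out. The \emph{collar} of the room is the following simple arc.
\begin{enumerate}
\item It starts in the sector between $e$ and $e'$ and crosses $e'$ at $z'$.
\item It spirals inward around the room, crosses each outgoing wire once, and reaches $a$.
\item It follows $e$ to the room, runs along all sides except the one between $e$ and $e'$, and follows $e'$ to $a'$.
\item It spirals outward through the sector between $e$ and $e'$ and crosses $e$ at $z$.
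\end{enumerate}
We draw one more arc, which crosses the red start wire, then the blue start wire, and nothing else. We join all these arcs into a simple closed curve $\Gamma$. Outside the collars, $\Gamma$ stays away from the rooms and meets wires only transversally.

Next, we replace each transversal intersection of $\Gamma$ with a wire by a \emph{snake}. A snake is an odd number, at least $10p$, of consecutive intersections that are joined by U-turns on alternating sides of the wire. The exact numbers are chosen in Section~\ref{sec:place}.

The maximal pieces of $\Gamma$ off the wires and rooms are called \emph{links}. The link between the two start wires on the extra arc is the \emph{root link}. The pieces into which $\Gamma$ cuts the remainder of the wires and rooms are called \emph{chords}. The \emph{inner arc} of a chord is the arc of $\Gamma$ between its ends that avoids the root link.

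Finally, we split each transversal intersection into two adjacent vertices $a_i$ and $b_i$ on the wire, in this order along its direction. Two links meet at the intersection. The inner arc of the preceding chord begins with one of them. We attach this link to $b_i$ and the other link to $a_i$.

We obtain a cubic plane graph $H_0$ with Hamiltonian cycle $\Gamma$. The inner vertices of a wire are $a_1,b_1,\dots,b_{\ell-1},a_\ell$, where $a_\ell$ is the point $a$ or $a'$ of the collar at its head. We call the vertices $a_i$ \emph{hinges}. An inner arc never begins with the root link, so both ends of the root link are hinges. We call them the \emph{start vertices}. The edges of wires and rooms are \emph{live} edges.

For any state $S$, the \emph{chords of $S$} are the following edges: in each room, the side between the two incoming wires; on each wire, the first, third, fifth, \dots\ edge in its direction. They form a perfect matching of $H_0$. Let $T_S$ be its complement. The next lemma shows that $T_S$ is a Hamiltonian cycle for every state $S$.

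\begin{lemma}
\label{lem:connected}
Let $P$ be a spanning subgraph of $H_0$ that contains all links. Suppose that all vertices have degree two in $P$, except that a start vertex and one other vertex may have degree one. If $P$ misses at least one side of every room, then $P$ is connected.
\end{lemma}

\begin{proof}
The \emph{face of a room} is its interior. The \emph{face of a hinge} is the face that contains the angle between its two wire edges on the side opposite to its link. We first show that every face not incident to the root link is the face of a room or of a hinge.

The chords on each side of $\Gamma$ cut this side into faces that form a tree. Root the tree at the face incident to the root link. Every other face $F$ is separated from its parent by a chord $g$. At each end of $g$, the face $F$ contains the angle between $g$ and the first edge of the inner arc of $g$. If $g$ is a side of a room, then its inner arc consists of the other sides, and $F$ is the room. Otherwise, $g$ precedes a hinge $a_i$ on a wire. The inner arc leaves $a_i$ along the next edge of the wire. For $i<\ell$, this holds by the way we attached the links. For $i=\ell$, it holds because the collar leads from $a$ through the room to $z$, and from $a'$ through the room to $z'$. Hence $F$ is the face of $a_i$.

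The graph $P$ misses a side of every room and a wire edge at every hinge. No edge is incident to two hinges. So we can assign distinct missing edges to the faces not incident to the root link, each on the boundary of its face.

Suppose that $P$ is not connected. Vertices of degree one can only lie in the component of the root link, so all other components are cycles. Each of these cycles bounds, on the sphere, a disk that avoids the root link. Choose a minimal such disk. It has no vertex in its interior. If $k$ edges lie in its interior, they cut it into $k+1$ faces. These faces need $k+1$ distinct missing edges inside the disk, which is a contradiction.
\end{proof}

The last snake of each wire comes from the collar at its head. We call the two vertices of its middle intersection the \emph{guards} of the wire.

\begin{lemma}
\label{lem:snake}
For every guard $g$, there is a vertex $g'$ in the same snake, $4p+3$ edges away along the wire, with the following property. No Hamiltonian path of $H_0$ from $g$ to $g'$ contains all links.
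\end{lemma}

\begin{proof}
Number the vertices of the snake $v_1,v_2,\dots$, so that the hinges have odd indices. The U-turn between two consecutive intersections is the inner arc of the chord between them. So it is attached to the second vertex of the later intersection. Consequently, a link joins $v_h$ to $v_{h+3}$ for all odd $h\ge3$ for which both vertices belong to the snake.

Choose an odd $h$ such that $g$ is one of $v_h$ and $v_{h+4p+3}$, and let $g'$ be the other one. A path as in the statement contains no wire edge at $v_h$. It must therefore contain the wire edges $v_{h+1}v_{h+2}$, $v_{h+3}v_{h+4}$, and so on. But then it consists of just $v_h,v_{h+3},v_{h+4},v_{h+7},\dots,v_{h+4p+3}$, and it is not Hamiltonian.
\end{proof}

\subsection{Placing the Points}
\label{sec:place}

We subdivide the links of $H_0$ to obtain a graph $H$. The vertices of $H_0$ are its \emph{live} vertices. Every vertex $u$ of $H$ gets a position and a radius $\rho(u)$. Let $\slack(uv)=|uv|-\rho(u)-\rho(v)$ and $\eta=10^{-3}$.

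\begin{lemma}
\label{lem:place}
There is a constant $\gamma>0$ for which the following can be achieved. The drawing of $N$ is enlarged by a constant factor, and each tile contains $O(1)$ vertices of $H$.
\begin{enumerate}[label=(E\arabic*)]
\item Start vertices have radius $\frac12+2\eta$, guards have radius $\frac12+\eta$, and all other live vertices have radius $\frac12$. Live edges have slack $0$. Rooms are regular polygons.
\item Every link has at least ten inner vertices. Its edges have slack at most $0$ and length at most $0.8$.
\item Non-adjacent vertices have slack at least $\gamma$. If one of them is live, their distance is at least $1.1$.
\item There is a vertex $v^*$ in the middle of a link with $\rho(v^*)\ge3\gamma/2$ whose two edges have slack at least $-\rho(v^*)/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Wires.} Consider $\Gamma$ before the snakes are inserted. We let it visit the tiles one after the other, so it can also be drawn with finitely many pictures. Enlarge the drawing by a large constant factor. Shrink each room to a regular polygon with unit sides, from whose corners the wires leave radially. We may assume the following. The wires have curvature at most $10^{-3}$, and each has a long straight part. Two wires have distance at least $100$, except where they leave a common room as straight rays. The intersections with $\Gamma$ are at least $100p$ apart from each other and from the rooms.

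By adding a flat bump to a straight part, we can lengthen a wire continuously by any amount up to $10$. So we can prescribe the number of its inner vertices modulo $4$ and, by the intermediate value theorem, place them at exactly the distances required by (E1). We choose this number so that the pairs $a_i,b_i$ can be divided into consecutive blocks of odd size at least $10p$, one around each intersection with $\Gamma$. These blocks become the snakes.

\emph{Spacers.} For every inner vertex of a wire, we place a \emph{spacer} of radius $0.3$ at distance $0.8$ from it. The spacer lies on the normal to the wire, on the side of the link. It is the first inner vertex of that link. The link continues at its \emph{foot}, the point on the same normal at distance $1.1$.

Non-adjacent live vertices have distance at least $1.4$. A spacer has distance at least $1.2$ from all live vertices except its own, and at least $0.8$ from all other spacers. A foot has distance at least $0.6$ from all spacers except its own. The tightest case is a pentagon, where we use coordinates centered at the room. The first vertex of a wire is at about $(1.85,0)$, its spacer is at $(1.85,0.8)$, and its foot is at $(1.85,1.1)$. The last two points have distance more than $0.43$ and $0.19$, respectively, from the line at angle $36^\circ$ that separates this wire from the next one.

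Let $U$ be the set of points within distance $1.1$ of a wire or room. It follows that the disks of the spacers lie in $U$ and that all feet lie on its boundary.

\emph{Links.} We draw the links between their feet as disjoint smooth curves outside $U$ that leave $U$ perpendicularly. The U-turns stay next to the boundary of $U$. The other links run alongside the wire to the place where $\Gamma$ originally left it, and they follow $\Gamma$ from there. At most three links run side by side along either side of a wire. Hence the curvature of the links is bounded by a constant, and their mutual distances are bounded from below by a positive constant. So is their distance from $U$, apart from short straight pieces at their ends.

For a sufficiently small constant $\lambda$, we subdivide each curve, from foot to foot, into steps of length between $\lambda$ and $1.1\lambda$. The new vertices get radius $0.6\lambda$. Consecutive disks overlap. Non-consecutive new vertices have distance at least $1.9\lambda$. All new vertices except the feet have distance at least $0.9\lambda$ from $U$. Thus (E2)--(E4) hold with $\gamma=0.3\lambda$.
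\end{proof}

To reach exactly $n$ points, we put all remaining points at the position of $v^*$. Together with $v^*$, they form the \emph{cluster} $K$. Let $\eps=\min\{\gamma,\eta\}/20$. A perturbation is \emph{small} if every point of $K$ moves by at most $\eps$ and the displacements of all other points add up to at most $\eps$.

For the rest of this section, fix a small perturbation. From now on, $T_S$ denotes the tour in which $v^*$ is replaced by a shortest path through $K$ between the two neighbors of $v^*$. A tour is \emph{tight} if it visits $K$ consecutively and becomes a Hamiltonian cycle of $H$ when $K$ is contracted. A tight tour contains all links, since their inner vertices have degree two.

\begin{lemma}
\label{lem:tight}
Every tour that is not longer than $T_S$ is tight.
\end{lemma}

\begin{proof}
Before the perturbation, every Hamiltonian cycle of $H$ has length
\[
L_0=2\sum_u\rho(u)+\sum_{uv\text{ on a link}}\slack(uv).
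\]
Let $\ell_K$ be the length of a shortest Hamiltonian path of the perturbed set $K$. Then $L(T_S)\le L_0+\ell_K+4\eps$.

Consider a tour that is not tight and visits $K$ in $j$ separate runs. Contract each run to $v^*$, and measure the resulting closed walk before the perturbation. Its length is $2\sum_u\rho(u)+2(j-1)\rho(v^*)$ plus the total slack of its edges. Only the edges of links have negative slack, and only the two at $v^*$ can be used twice. If $j=1$, then the walk uses a pair that is not an edge of $H$, so its length is at least $L_0+\gamma$. If $j\ge2$, then its length is at least $L_0+(2j-2-\frac23)\rho(v^*)\ge L_0+\gamma j$.

The perturbation changes this length by at most $(2+2j)\eps$. The runs have total length at least $\ell_K-2j\eps$, because they can be joined into one path. So the tour has length at least $L_0+\ell_K+\gamma j-(2+4j)\eps>L(T_S)$.
\end{proof}

\subsection{Improving Searches}

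\begin{lemma}
\label{lem:simulate}
Let $S$ be a state from which the red walk and the blue walk each visit every room at most once. Let $S'$ and $S''$ be the states to which they lead.
\begin{enumerate}[label=(\alph*)]
\item Both $T_{S'}$ and $T_{S''}$ are results of forced searches from $T_S$.
\item An iteration as in (A1) can replace $T_S$ only by $T_{S'}$ or $T_{S''}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x_1,y_1,\dots,x_i,y_i$ are live edges, then their unperturbed lengths telescope by (E1). Every vertex has at most three live edges, so
\begin{equation}
\label{eq:gain}
\bigl|G_i-\bigl(\rho(t_1)-\rho(t_{2i+1})\bigr)\bigr|\le3\eps .
\end{equation}

(a) Let $t_1$ be the start vertex on the red start wire. Let $x_1$ be the wire edge of $T_S$ at $t_1$. It follows $t_1$ in the direction of the wire. We exchange the edges of the wire one after the other, until the free end reaches a corner $u_1$ of a room. The chord of this room is a side $u_1u_2$. We add it and remove the next side $u_2u_3$. Then we continue along the wire at $u_3$, whose first edge is a chord. In this way, the free end follows the red walker. When it returns to a neighbor of $t_1$, the closing edge completes the tour of the new state. No edge is exchanged twice.

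By Lemma~\ref{lem:connected}, all $P_i$ are Hamiltonian paths. The walk does not meet the blue start vertex, so $G_i\ge\eta-3\eps>0$ by~\eqref{eq:gain}. Any edge that can be added at $t_{2i}$ under (R1) is shorter than $G_{i-1}+|x_i|<1.05$, where $G_0=0$. By (E3), it is one of the three edges of $H$ at $t_{2i}$, and these lead to the three nearest neighbors. One of the three edges belongs to $P_i$, another is $x_i$, and the third is $y_i$. So the search is forced. The same argument applies to the blue walk.

(b) Let $T'$ be the new tour. It is tight by Lemma~\ref{lem:tight}. Since $T_S$ traverses $K$ optimally, $T'$ differs from $T_S$ in its live edges. The difference contains a cycle of live edges that alternates between chords of $S$ and edges of $T_S$. This cycle is not the boundary of a room, because a room has only one chord. So it contains a whole wire. In particular, more than $p$ edges are exchanged, and $T'$ is the result of a search $t_1,\dots,t_{2k}$. By (R2), all added edges belong to $T'$. We proceed in four steps.

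\emph{Step 1: The search exchanges only live edges.}
Let $W$ be the set of live vertices, and let $Z$ consist of $K$ and the two neighbors of $v^*$. Every edge of $T'\setminus T_S$ lies inside $W$ or inside $Z$. In particular, $y_1$ lies inside one of these sets. We claim that $t_2,\dots,t_{2k}$ all stay in this set.

An added edge cannot be the first to leave the set, since it is new or was removed earlier. Suppose that a removed edge $x_i$ with $i\ge2$ is the first to leave it. Then $t_{2i}$ is an inner vertex of a link, and its other edge is still present. So the next edge added at $t_{2i}$ must be $x_i$ again. This is impossible for $y_i$ by (R2), and for the closing edge because $t_{2i-1}\ne t_1$. The claim follows.

Since some live edge is exchanged, the set is $W$. Then $|x_1|>|y_1|>0.9$ by (R1), so $x_1$ is live by (E2). Hence all exchanged edges are live.

\emph{Step 2: The point $t_1$ is a guard or a start vertex.}
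The edge between the two guards of some wire is exchanged. Every exchanged edge has an end with an odd index, so some guard equals $t_{2i+1}$ with $0\le i<k$. If $i\ge1$, then (R1) and~\eqref{eq:gain} give $\rho(t_1)>\frac12+\eta-3\eps$. In either case, $t_1$ is a guard or a start vertex.

\emph{Step 3: The point $t_1$ is not a guard.}
Suppose that it is. An inner vertex of a wire has only two live edges, so the search cannot turn back within a wire. It leaves $t_1$ on one side and runs to a room. It eventually returns to $t_1$ along the same wire. It must return from the other side, since otherwise it would remove added edges. Hence the free end visits every vertex of the wire at odd distance from $t_1$. This includes the vertex $g'$ of Lemma~\ref{lem:snake}, which is reached in a step $i\ge2p+2$. That lemma shows that $P_i$ is not a Hamiltonian path, contrary to (R3).

\emph{Step 4: The search is one of those in part (a).}
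We know that $t_1$ is a start vertex, so $x_1$ is determined. Each $y_i$ is the only absent edge of $H$ at $t_{2i}$ other than $x_i$. At an inner vertex of a wire, $x_{i+1}$ is the only other live edge. At a corner $u_2$ of a room, there is a second option, namely to remove the wire edge at $u_2$. This would turn the boundary of the room into a cycle of $P_{i+1}$. Rule (R3) forbids this, because a snake of a collar lies between $t_1$ and the first room, and so $i\ge p$. Finally, the closing edge is live. So the search ends exactly when it returns to a neighbor of $t_1$.
\end{proof}

\section{Lower Bounds on the Running-Time}
\label{sec:bounds}

\subsection{Technical Preparation}

It remains to make the lengths of the tours $T_{S_r}$ decrease.

\begin{lemma}
\label{lem:monotone}
Suppose that the perturbation is small and that, for some $\delta>0$, some number $\Lambda$, and some orientation of the gray cycles,
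\[
\Bigl|L(T_{S_r})-\Lambda+\delta\sum_{j=0}^{m-1}2^jh_j(S_r)\Bigr|\le\delta/3\qquad\text{for all }0\le r<2^m .
\]
Then every Lin--Kernighan algorithm started from $T_{S_1}$ performs at least $2^m-2$ iterations.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:counter}, the lengths strictly decrease for $r=0,\dots,2^m-1$. Let $1\le r\le2^m-2$. By Lemma~\ref{lem:simulate}(a) and (A2), the algorithm does not stop at $T_{S_r}$. By Lemma~\ref{lem:simulate}(b), it moves to $T_{S_{r+1}}$.
\end{proof}

For each wire $e$ of $N_0$, let $\chi_e\in\{0,1\}$ encode its direction. In each latch, we mark one wire of the middle line and choose its encoding so that $\chi_e$ is the bit of the latch. For a crossing $R$ with corners $u_1,\dots,u_4$, let
\[
\Delta(R)=|u_1u_2|-|u_2u_3|+|u_3u_4|-|u_4u_1| .
\]
The \emph{deviation} of an edge is its perturbed length minus its unperturbed length.

\begin{lemma}
\label{lem:length}
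For fixed orientations of the gray cycles, we have
\[
L(T_{S_r})=\Lambda+\sum_e w_e\chi_e+\sum_c w_c\,\chi_{e(c)}\chi_{e'(c)},
\]
where $e$ ranges over the wires and $c$ over the crossings of $N_0$. The numbers $\Lambda$, $w_e$, and $w_c$ do not depend on $r$, and they have the following properties.
\begin{enumerate}[label=(\alph*)]
\item The number $w_e$ is a linear combination, with bounded coefficients, of the deviations of live edges on $e$, in its end rooms, and in its tuners. It depends on no other tuners.
\item If the quadratic tuners of $c$ are off, then $w_c=\pm\Delta(c)$.
\item Turning on a linear tuner of $e$ adds $Y=\pm\Delta(R_1)\pm\Delta(R_2)$ to $w_e$, where $R_1$ and $R_2$ are its two crossings. Apart from $\Lambda$, nothing else changes.
\item Turning on a quadratic tuner of $c$ adds $Y=\pm\Delta(R_1)\pm\Delta(R_2)$ to $w_c$, where $R_1$ and $R_2$ are the two crossings on branch $1$. No other tuners affect $w_c$.
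\end{enumerate}
The signs are determined by the construction.
\end{lemma}

\begin{proof}
Before the perturbation, all tours $T_S$ have the same length. So $L(T_S)$ is a constant minus the total deviation of the chords of $S$.

The contribution of a wire of $N$ is an affine function of its direction. In a room, a wire is incoming if and only if one of the two sides at its corner is the chord. The incidence matrix of an odd cycle is invertible. Hence the contribution of a merge or a switch is an affine function of the directions of its wires. In a crossing $R$, the chord is determined by the directions $\chi,\chi'$ of the two lines. Its deviation is an affine function plus $\pm\Delta(R)\chi\chi'$.

Now substitute for the direction of each wire of $N$ a constant, some $\chi_e$, or some $1-\chi_e$. Products of two variables remain only at the crossings of $N_0$ and at the crossings on branch $1$ of those quadratic tuners that are on. In a linear tuner, one of the two factors is the orientation of the gray cycle. All claims follow.
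\end{proof}

We use Lueker's theorem~\cite{Lueker} in the following form~\cite[Theorem~1]{RSS}. There is a constant $C$ such that, for $\zeta\in(0,1/3)$ and $k\ge C\log(1/\zeta)$, the following holds with probability at least $1-\zeta$ for $k$ independent uniform random variables on $[-1,1]$: every number in $[-1,1]$ is within $\zeta$ of a subset sum.

\begin{lemma}
\label{lem:subset}
For every $\beta>0$, there is an $\alpha>0$ such that the following holds for all sufficiently large $M$. Let $Y_1,\dots,Y_M$ be independent random variables with density at least $\beta$ on $[-1,1]$. With probability at least $1-e^{-\alpha M}$, every number in $[-\alpha M,\alpha M]$ is within $e^{-\alpha M}$ of a subset sum.
\end{lemma}

\begin{proof}
We can generate each $Y_i$ by drawing it uniformly from $[-1,1]$ with probability $2\beta$, and from some other distribution otherwise. By Chernoff's bound, two events hold with probability $1-e^{-\Omega(M)}$. The first half of the variables contains $\Omega(M)$ values in each of $[\frac12,1]$ and $[-1,-\frac12]$. The second half contains $\Omega(M)$ uniformly drawn values. For small $\alpha$, a subset of the first half brings us within distance $1$ of any target in $[-\alpha M,\alpha M]$. Lueker's theorem, applied to the uniform values of the second half, takes care of the remainder.
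\end{proof}

\subsection{Instances without Noise}

\begin{theorem}
\label{thm:worst}
For all sufficiently large $n$, there are $n$ points in the plane, with rational coordinates of $O(n)$ bits, and a tour from which every Lin--Kernighan algorithm needs $2^{\Omega(n)}$ iterations.
\end{theorem}

\begin{proof}
We use $N_0$, which gives $O(m)$ points, so we can take $m=\Omega(n)$. Let $\delta=\eps2^{-m}/4$. On each marked wire $e$ of level $j$, we move one hinge of a straight part along the wire by $\delta2^{j-1}$. This lengthens one of its wire edges and shortens the other by the same amount. For the right direction, we get $w_e=-\delta2^j$. All other coefficients in Lemma~\ref{lem:length} are $0$. The total displacement is at most $\eps/2$. Rounding all coordinates to $O(m)$ bits keeps the perturbation small and changes all tour lengths by less than $\delta/3$. Now Lemma~\ref{lem:monotone} applies.
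\end{proof}

\subsection{Instances with Gaussian Noise}

\begin{theorem}
\label{thm:smoothed}
There is a constant $\kappa>0$ such that the following holds for all sufficiently large $n$. Let $0<\sigma\le1/\log n$ and $\mu=\min\{\sqrt n,\sigma^{-1/4}\}$. Then there are $n$ origins in $[0,1]^2$ such that, with probability at least $1-e^{-\kappa\mu}$, the perturbed instance has a tour from which every Lin--Kernighan algorithm needs at least $2^{\kappa\mu}$ iterations.
\end{theorem}

\begin{proof}
We use the network $N(M,M')$ with $M=C_1m$ and $M'=C_2M$, where the integers $C_1$ and $C_2$ are constants chosen below. The graph $H$ has $O(m^2)$ vertices and lies in a square of side length $D=\Theta(m)$. Let $m=\lfloor\kappa_0\mu\rfloor$ for a small constant $\kappa_0$, so that $H$ has at most $n$ vertices. We fill up with the cluster and scale the square to $[0,1]^2$.

We continue to measure lengths in the units of Section~\ref{sec:points}. In these units, the noise has standard deviation $\tau=\sigma D$. For small $\kappa_0$, we have $\tau\le m^{-3}$. We also have $\tau=O(\sigma^{3/4})$. Note that $m$ tends to infinity with $n$. Below, ``with high probability'' means with probability $1-e^{-\Omega(m)}$.

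\paragraph{The perturbation is small.}
A point moves by more than $\tau s$ with probability $e^{-s^2/2}$. So, with high probability, every vertex of $H$ moves by at most $\tau\sqrt m$, and every point of $K$ moves by at most $\tau\sqrt{m+2\ln n}$. Both $m^2\cdot\tau\sqrt m$ and $\tau\sqrt{m+2\ln n}$ tend to $0$. Hence the perturbation is small.

\paragraph{The tuners approximate every target.}
The variable $Y$ of a tuner in Lemma~\ref{lem:length} depends on the eight corners of two unit squares. Different tuners use different points, so these variables are independent.

Take one of the eight corners. Let $s$ be the component of its displacement parallel to the diagonal that does not contain it. With constant probability, the other $15$ coordinates of the displacements lie in $[-\tau,\tau]$. Condition on such values. Then $|Y|\le23\tau$ for $s=0$. The derivative of $Y$ with respect to $s$ is $\pm\sqrt2$ at the unperturbed position. So its absolute value lies in $[1,2]$ for $|s|\le24\tau$. It follows that $Y/\tau$ has density at least some absolute constant $\beta>0$ on $[-1,1]$.

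Let $\alpha$ be given by Lemma~\ref{lem:subset}. With high probability, the conclusion of that lemma holds for the quadratic tuners of every crossing of $N_0$, and for the linear tuners of every wire of $N_0$. It holds for all targets at once, so the targets may depend on the noise.

\paragraph{The quadratic terms.}
For each crossing $c$, we have $|\Delta(c)|\le8\tau\sqrt m\le\alpha M\tau$. By Lemma~\ref{lem:length}(b) and (d), we can set the quadratic tuners of $c$ so that $|w_c|\le\tau e^{-\alpha M}$.

\paragraph{The linear terms.}
Consider a wire $e$ of $N_0$ with all its linear tuners off. It carries at most $2M$ quadratic tuners. Fix any one of their at most $4^M$ settings.

The deviation of a live edge is a linear function of the displacements of its ends, up to an error of $O(\tau^2m)$. By Lemma~\ref{lem:length}(a), $w_e$ involves $O(M')$ edges. So $w_e$ is a centered Gaussian of variance $O(M'\tau^2)$, up to an error of $O(M'\tau^2m)=o(M'\tau)$. The Gaussian exceeds $\alpha M'\tau/3$ in absolute value with probability at most $e^{-\alpha'M'}$. Here, $\alpha'>0$ is a constant that does not depend on $C_1$ or $C_2$.

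Choose $C_2\ge2/\alpha'$ and take a union bound over the settings and the wires. With high probability, $|w_e|\le\alpha M'\tau/2$ for all wires and all settings of the quadratic tuners. In particular, this holds for the setting chosen above.

Let $\delta=\tau2^{-m}$. The target value of $w_e$ is $-\delta2^j$ if $e$ is a marked wire of level $j$, and $0$ otherwise. All targets have absolute value at most $\tau$. By Lemma~\ref{lem:length}(c), we can set the linear tuners so that every $w_e$ is within $\tau e^{-\alpha M}$ of its target. This does not affect any $w_c$.

\paragraph{The total error.}
There are $O(m)$ coefficients. So, for all $r$,
\[
\Bigl|L(T_{S_r})-\Lambda+\delta\sum_j2^jh_j(S_r)\Bigr|=O\bigl(m\tau e^{-\alpha C_1m}\bigr).
\]
For $C_1\ge1/\alpha$ and large $m$, this is at most $\delta/3$. By Lemma~\ref{lem:monotone}, every Lin--Kernighan algorithm performs at least $2^m-2$ iterations from $T_{S_1}$. Since $m=\Theta(\mu)$, the theorem follows.
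\end{proof}

\section{Concluding Remarks}

\paragraph{Running-time.}
The smoothed number of iterations of Lin--Kernighan is not bounded by any polynomial in $n$ and $1/\sigma$, and no pivot rule changes this. The proof carries over to every fixed dimension $d>2$ if we place the origins in a plane. Only the Gaussian tail bound and the number of coordinates that we condition on are affected.

We do not know whether the exponent $\sqrt n$ is optimal. It arises because each of $\Theta(m)$ coefficients needs $\Theta(m)$ bits of tuning. We also leave open what happens for constant $\sigma$ and for uniformly random points.

\paragraph{Explaining the practical performance.}
Any polynomial bound has to give up one of our assumptions, and there are two natural options. The first is to restrict the initial tour. Ours encodes the solutions of subset sum problems that depend on the noise. It is open whether Lin--Kernighan has polynomial smoothed running-time from a tour that is fixed before the perturbation, or from a greedy tour.

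The second option is to change the algorithm. Implementations that cap the depth of a search, or that skip starting points by means of don't-look bits, need not satisfy (A2). Implementations that restore feasibility only every few steps need not satisfy (A1). Our theorems make no claim about these variants. For implementations that satisfy (A1) and cap only the depth, they show that a polynomial bound would have to make use of the cap.

\end{document}
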